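# A commutator proof of the characterization of Gabor frame multipliers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Diao, Han and Li characterized the matrix functions that preserve Parseval Gabor multi-frame generators for a separable lattice in any dimension. We give a short, self-contained proof. It uses one test window and one commutator identity, and it treats all lattices and all numbers of windows at once. It applies to every number of windows for which a Parseval generator exists, not only the smallest.

## 1. Introduction

Let $A,B$ be invertible real $d\times d$ matrices, and put
$$L=A\mathbb Z^d,\qquad K=(B^{\tau})^{-1}\mathbb Z^d,\qquad b=|\det B|,$$
where $\tau$ denotes the transpose. Call $G=(g_1,\dots,g_\gamma)^\tau\in L^2(\mathbb R^d,\mathbb C^\gamma)$ a *Parseval generator* if
$$\sum_{j=1}^{\gamma}\sum_{l\in L}\sum_{n\in\mathbb Z^d}\big|\langle f,\;e^{2\pi i\langle Bn,\cdot\rangle}g_j(\cdot-l)\rangle\big|^2=\|f\|^2\qquad\text{for all } f\in L^2(\mathbb R^d).\tag{1}$$
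Let $\mathcal P$ be the set of Parseval generators. A function $M\in L^\infty(\mathbb R^d,\mathbb C^{\gamma\times\gamma})$ is a *multiplier* if $MG\in\mathcal P$ for every $G\in\mathcal P$. Identities between functions are understood almost everywhere.

**Theorem.** *Let $\gamma\ge|\det AB|$. Then $M\in L^\infty(\mathbb R^d,\mathbb C^{\gamma\times\gamma})$ is a multiplier if and only if*

- (a) *$M(x)$ is unitary;*
- (b) *for each $k\in K\setminus\{0\}$ there is a unimodular scalar function $\lambda_k$ with $M(x)^*M(x+k)=\lambda_k(x)I$;*
- (c) *each $\lambda_k$ is $L$-periodic.*

### Previous results

Gu and Han [4] proved the case $d=\gamma=1$. Li and Han [9] treated several windows for $d=1$, and Li and Diao [8] treated $d=2$, $\gamma=1$. Diao, Han and Li [2, Theorem 1.1] proved the theorem for all $d$, under the standing assumption $\gamma=\lceil|\det AB|\rceil$. To my knowledge, theirs is the only earlier proof in general dimension.

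Sufficiency is easy. The proof of necessity in [2] first puts the lattices in a normal form. It then refines the tiling construction of Han and Wang [7] in three cases, according to the closure of $K+L$, with rational and irrational subcases. The cases $\gamma=1$ and $\gamma>1$ are proved separately, the first using lemmas from [8]. Each needs several test windows, depending on coincidences such as $k\in L$ or $l=\pm k$.

### What is new

The contribution is the proof of necessity in Section 3. Instead of building a window for each pair $(k,l)\in K\times L$, we differentiate the multiplier condition along one-parameter groups that preserve $\mathcal P$. This turns a constraint at the shift $k$ into a constraint at every shift in $k+L$. One of these can always be read off from a single fixed window. Conditions (a), (b) and (c) then follow together, with no normal form and no case analysis. The same argument covers all $\gamma\ge|\det AB|$, which is exactly the range in which the statement is true (Remark 1).

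We use two known facts: the equations that describe $\mathcal P$, and the existence of one generator made of indicator functions. Both are proved in Section 2, so no result from the references is assumed. Moving among frame generators by unitaries from the algebra of the system is a familiar idea from the work of Han and Larson [5, 6]. We need only its simplest instance, which we verify directly.

## 2. Two known facts

Write $\mathcal H=L^2(\mathbb R^d,\mathbb C^\gamma)$ and $T_tF(x)=F(x+t)$. Let $e_1,\dots,e_\gamma$ be the standard basis of $\mathbb C^\gamma$. Inner products are linear in the first variable. For $F,G\in\mathcal H$ define
$$[F,G](x)=\sum_{l\in L}\langle F(x+l),G(x+l)\rangle .$$
By the Cauchy–Schwarz inequality, this is a bounded sesquilinear map $\mathcal H\times\mathcal H\to L^1(\mathbb R^d/L)$. Call a cube *small* if its diameter is less than the length of every nonzero vector of $K\cup L$.

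The first fact is standard; see [1, 10].

**Lemma 1.** *$G\in\mathcal P$ if and only if $[T_kG,G]=b\,\delta_{k,0}$ for all $k\in K$.*

*Proof.* Let $f$ be bounded with compact support. Periodize $f\,\overline{T_lg_j}$ over $K$, apply Parseval's identity on $\mathbb R^d/K$, and sum over $j$ and $l$. This shows that the left side of (1) equals
$$\frac1b\sum_{k\in K}\int f(x)\overline{f(x+k)}\,[T_kG,G](x)\,dx .$$
Only finitely many $k$ contribute, and all sums and integrals converge absolutely. So the stated equations give (1) on a dense subspace, and hence on $L^2(\mathbb R^d)$.

Conversely, (1) and polarization give
$$\sum_{k\in K}\int f(x)\overline{h(x+k)}\,\big([T_kG,G](x)-b\,\delta_{k,0}\big)\,dx=0$$
for all bounded, compactly supported $f,h$. Take $f=\mathbf 1_Q$ and $h=\mathbf 1_{Q+k_0}$, where $Q$ is a small cube and $k_0\in K$. Only the term $k=k_0$ survives. Thus $[T_{k_0}G,G]-b\,\delta_{k_0,0}$ has integral zero over every small cube, so it vanishes. ∎

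In particular, $\mathcal P$ is invariant under all translations and under constant unitary matrices.

The second fact is due to Han and Wang [7] for $\gamma=1$. See [2, Lemma 5.1] for several windows and [3] for general commuting group actions. We prove it by exhaustion, a standard device of ergodic theory.

**Lemma 2.** *If $\gamma\ge|\det AB|$, there are disjoint Borel sets $E_1,\dots,E_\gamma\subset\mathbb R^d$, with union $E$, such that*

- (i) *each $E_j$ meets each coset of $K$ at most once;*
- (ii) *$E$ meets each coset of $L$ at most once;*
- (iii) *$S=\mathbb R^d\setminus(E+L)$ is a null set.*

*Proof.* Cover $\mathbb R^d$ by countably many small cubes $Q$, and list the pairs $(Q,j)$, $1\le j\le\gamma$, in a sequence. Start with every $E_j$ empty. At step $(Q,j)$, add to $E_j$ all points of $Q$ that lie in neither of the current sets $E+L$ and $E_j+K$. The sets obtained in the limit are Borel and disjoint, and they satisfy (i) and (ii).

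Each point of $S$ was offered to every $E_j$ and refused, although it was not in $E+L$. Hence $S\subset E_j+K$ for every $j$. The set $Y=S+K$ is therefore contained in every $E_j+K$, and it is invariant under both $K$ and $L$. It follows that $E_j\cap Y$ is a set of representatives for $Y$ modulo $K$, and that $E\cap Y$ is a set of representatives for $Y\setminus S$ modulo $L$.

A Borel set $Z$ invariant under a lattice $\Lambda$ has a density $\rho(Z)=\lim_{r\to\infty}|Z\cap[0,r]^d|/r^d$. Any Borel set of representatives for $Z$ modulo $\Lambda$ has measure $\rho(Z)\operatorname{vol}\Lambda$, as one sees by translating its pieces into a fundamental parallelepiped. The hypothesis says that $\gamma\operatorname{vol}K\ge\operatorname{vol}L$. Therefore
$$\big(\rho(Y)-\rho(S)\big)\operatorname{vol}L=|E\cap Y|=\sum_{j=1}^\gamma|E_j\cap Y|=\gamma\,\rho(Y)\operatorname{vol}K\ \ge\ \rho(Y)\operatorname{vol}L .$$
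So $\rho(S)=0$. Since $S$ is $L$-periodic, it is null. ∎

From now on assume $\gamma\ge|\det AB|$. By Lemmas 1 and 2,
$$G_0=\sqrt b\,\sum_{j=1}^\gamma\mathbf 1_{E_j}e_j\in\mathcal P .$$
This is the only window we construct.

## 3. Proof of the theorem

For $t\in\mathbb R^d$ consider the complex vector space
$$\mathcal N_t=\big\{V\in L^\infty(\mathbb R^d,\mathbb C^{\gamma\times\gamma}) : [VT_tG,G]=0\ \text{ for all } G\in\mathcal P\big\}.$$
The next lemma moves a constraint along the coset $t+L$.

**Lemma 3.** *If $V\in\mathcal N_t$, $l\in L$ and $C$ is a constant matrix, then the function*
$$x\mapsto V(x)C-CV(x+l)$$
*belongs to $\mathcal N_{t+l}$.*

*Proof.* Put $X=VT_t$ and $R=CT_l$, so that $R^*=C^*T_{-l}$. Shifting the index of summation gives $[RF,G]=[F,R^*G]$.

Let $H$ be either $R-R^*$ or $i(R+R^*)$. Then $H$ is bounded, commutes with translations, and satisfies $[HF,G]=-[F,HG]$. For real $s$, the exponential series gives $[e^{sH}F,G]=[F,e^{-sH}G]$. So $e^{sH}$ preserves the bracket and commutes with each $T_k$. By Lemma 1, it preserves $\mathcal P$.

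For $G\in\mathcal P$ we thus have $[Xe^{sH}G,e^{sH}G]=0$ in $L^1(\mathbb R^d/L)$ for all real $s$. Differentiating at $s=0$ gives
$$0=[XHG,G]+[XG,HG]=[(XH-HX)G,G].$$
Since $R$ is a linear combination of the two choices of $H$, we get $[(XR-RX)G,G]=0$. Finally,
$$XR-RX=\big(V(\cdot)C-CV(\cdot+l)\big)T_{t+l}.\qquad∎$$

Somewhere on that coset, a constraint can be read off pointwise.

**Lemma 4.** *For each $t\in\mathbb R^d$ there are $m\in L$ and indices $p,q$ (possibly equal) such that $V_{pq}=0$ for every $V\in\mathcal N_{t+m}$.*

*Proof.* By (iii), $E$ has positive measure, and the countably many sets $E_q-t-m$ ($1\le q\le\gamma$, $m\in L$) cover almost all of $\mathbb R^d$. So some set $D=E_p\cap(E_q-t-m)$ has positive measure.

Let $V\in\mathcal N_{t+m}$ and $y\in\mathbb R^d$, and take $G=G_0(\cdot-y)\in\mathcal P$. For $x\in D+y$ we have
$$G(x)=\sqrt b\,e_p,\qquad G(x+t+m)=\sqrt b\,e_q,$$
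and (ii) gives $G(x+l)=0$ for $l\in L\setminus\{0\}$. Hence
$$0=[VT_{t+m}G,G](x)=b\,V_{pq}(x)\qquad\text{for a.e. } x\in D+y .$$
This holds for every $y$. By Tonelli's theorem,
$$|D|\int|V_{pq}(x)|\,dx=\int\!\!\int_{D+y}|V_{pq}(x)|\,dx\,dy=0.\qquad∎$$

**Proposition 5.** *For every $t\in\mathbb R^d$, each $V\in\mathcal N_t$ has the form $V=vI$ with $v$ an $L$-periodic scalar function.*

*Proof.* Take $m,p,q$ from Lemma 4.

*Step 1: $V$ is scalar.* There is nothing to prove if $\gamma=1$. Otherwise fix $r\ne p$ and put $C=e_re_q^*$. The $(p,q)$ entry of $V(x)C-CV(x+m)$ is $V_{pr}(x)$. So Lemmas 3 and 4 give $V_{pr}=0$ for every $V\in\mathcal N_t$.

If $U$ is a constant unitary matrix, then $U^*VU\in\mathcal N_t$ as well, because $U\mathcal P=\mathcal P$. Hence $\langle V(x)Ue_r,Ue_p\rangle=0$. In other words, $\langle V(x)u,u'\rangle=0$ a.e. for each orthonormal pair $u,u'$. The pairs $e_j,e_{j'}$ with $j\neq j'$ show that $V(x)$ is diagonal. The pairs $(e_j\pm e_{j'})/\sqrt2$ then show that its diagonal entries are equal. Thus $V=vI$.

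*Step 2: $v$ is periodic.* Write $\Delta_lv=v-v(\cdot+l)$ and $J=e_pe_q^*$, and fix $l\in L$. Lemma 3 gives
$$(\Delta_mv)J\in\mathcal N_{t+m}\qquad\text{and}\qquad(\Delta_lv)I\in\mathcal N_{t+l}.$$
Applying it again to the second function, with the shift $m-l$, gives
$$(\Delta_{m-l}\Delta_lv)J\in\mathcal N_{t+m}.$$
By Lemma 4, $\Delta_mv=0$ and $\Delta_{m-l}\Delta_lv=0$. The first identity says that $m$ is a period of $v$. The second therefore reads
$$0=v(x)-v(x+l)-v(x+m-l)+v(x+m)=2v(x)-v(x+l)-v(x-l).$$
So for almost every $x$, the sequence $(v(x+nl))_{n\in\mathbb Z}$ is a bounded arithmetic progression. Such a sequence is constant, and hence $v(x+l)=v(x)$. ∎

**Proof of the Theorem.** For $k\in K$ put $W_k(x)=M(x)^*M(x+k)$. For every $G\in\mathcal H$,
$$[T_k(MG),MG]=[W_kT_kG,G].\tag{2}$$

Suppose that (a)–(c) hold, and put $\lambda_0=1$. For $G\in\mathcal P$, the right side of (2) equals $\lambda_k[T_kG,G]=b\,\delta_{k,0}$. So $MG\in\mathcal P$ by Lemma 1.

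Conversely, let $M$ be a multiplier. By (2) and Lemma 1,
$$W_k-\delta_{k,0}I\in\mathcal N_k\qquad\text{for all }k\in K .$$
By Proposition 5, $W_k=\lambda_kI$ with $\lambda_k$ scalar and $L$-periodic. Taking $k=0$ and $G=G_0$ in (2) gives $b=\lambda_0b$. Hence $W_0=I$, so $M(x)$ is unitary. Then every $W_k(x)$ is unitary, so $|\lambda_k|=1$. This proves (a), (b) and (c). ∎

## 4. Remarks

**Remark 1 (the range of $\gamma$ is sharp).** Let $G\in\mathcal P$. Integrating $[G,G]=b$ over $\mathbb R^d/L$ gives $\sum_j\|g_j\|^2=|\det AB|$. Taking $f=g_j$ in (1) gives $\|g_j\|\le1$. So if $\gamma<|\det AB|$, then $\mathcal P$ is empty and every $M$ is vacuously a multiplier.

**Remark 2 (changing the number of windows).** We used that $M$ is square only at the very end, to pass from $M^*M=I$ to unitarity. So the same proof covers bounded $\gamma'\times\gamma$ matrix functions, for $\gamma\ge|\det AB|$. Such an $M$ maps all Parseval generators of length $\gamma$ to Parseval generators of length $\gamma'$ if and only if $M^*M=I$ and, for each $k\in K$, the function $M(x)^*M(x+k)$ is an $L$-periodic scalar multiple of $I$.
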